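\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\can}{\operatorname{can}}
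\newcommand{\pr}{\operatorname{pr}}

\title{The mixed Jacobian ideal and annihilation of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field, the Jacobian ideal of a Cohen--Macaulay algebra annihilates all Ext groups above the dimension. We prove the corresponding theorem in mixed characteristic for the mixed Jacobian ideal of Hochster and Jeffries, which is built from a $p$-derivation: it multiplies these Ext groups into their multiples by $p$. As a consequence we obtain a formula for an ideal which defines the singular locus and annihilates all Ext groups above the dimension. It is valid for every equidimensional ring which is of finite type over $\Z$, or complete local of mixed characteristic.

The main step is that for any matrix factorization of $W$ the element $\delta(W)$ is null-homotopic modulo $p$. Examples show that neither the reduction modulo $p$ nor the $p$-th powers in the mixed Jacobian matrix can be avoided.
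\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the way in which the equations of a ring of mixed characteristic control its Ext groups.

Over a field the answer is well known. Let $R$ be an equidimensional affine algebra of dimension $d$ over a perfect field, and let $J$ be its Jacobian ideal. The Jacobian criterion says that $J$ defines the singular locus. It has a quantitative form: if $R$ is Cohen--Macaulay, then
\begin{equation}\label{eq:wang}
J\cdot\Ext^i_R(M,N)=0,\qquad i>d,
\end{equation}
for all modules $M$ and $N$. For complete local rings containing a field this is a theorem of Wang \cite[Theorem 5.3]{Wa}. Iyengar and Takahashi \cite{IT} proved it for affine algebras as well, weakened the depth hypothesis, and showed that in general some power of $J$ annihilates. For singularity categories see \cite{Bu} and \cite{Li}. In the case of a hypersurface $W=0$ the proof takes one line. A maximal Cohen--Macaulay module is given by a matrix $D$ with $D^2=W$, and differentiation gives
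\begin{equation}\label{eq:leibniz}
\partial W=D\,\partial D+\partial D\,D.
\end{equation}

In mixed characteristic the partial derivatives detect only the failure of smoothness. For example, $\Z[x,y]/(xy-p)$ is regular, but its Jacobian ideal is proper. The missing derivative in the direction of $p$ is supplied by a $p$-derivation $\delta$. A Jacobian criterion of this kind was found by Hochster and Jeffries \cite{HJ} and by Saito \cite{Sa}. See \cite{KC}, \cite{Ma} and \cite{IS} for further regularity criteria.

These results are qualitative, and to our knowledge no analogue of \eqref{eq:wang} was known for the resulting ideal. Dey, Lank and Takahashi \cite{DLT}, using a theorem of Aoki \cite{Ao}, proved that over a quasi-excellent ring of finite dimension \emph{some} ideal defining the singular locus annihilates all high Ext groups. Their argument gives no formula for it. The proof by \eqref{eq:leibniz} does not carry over, because $\delta$ is not additive. Our aim is to establish the analogue of \eqref{eq:wang} and to deduce such a formula.

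We work in the following setting.

\smallskip

$\bullet$ The ring $Q$ is either $\Z[x_1,\dots,x_n]$, and then $p$ is any prime, or $\cO[[x_1,\dots,x_k]][x_{k+1},\dots,x_n]$, where $\cO$ is a complete discrete valuation ring of characteristic zero whose uniformizer is the prime $p$.

$\bullet$ We put $R=Q/I$, where all minimal primes of $I=(f_1,\dots,f_m)$ have the same height $c\geq1$, and $d=\dim R$.

\smallskip

\noindent By Cohen's theorem this includes all equidimensional complete local rings of mixed characteristic, ramified or not. We allow $p$ to be a zero-divisor in $R$.

Fix a $p$-derivation $\delta:Q\to Q/pQ$. For $Q=\Z[x_1,\dots,x_n]$ one can take
$$\delta(f)=\frac{f(x_1^p,\dots,x_n^p)-f(x_1,\dots,x_n)^p}{p}\bmod p.$$
The \emph{mixed Jacobian matrix} has entries in $Q/pQ$, and its columns are
\begin{equation}\label{eq:mixed}
\big(\delta(f_j)\big)_j,\qquad \Big(\Big(\frac{\partial f_j}{\partial x_i}\Big)^p\Big)_j,\qquad \Big(\Big(\frac{\partial f_j}{\partial \lambda}\Big)^p\Big)_j.
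\end{equation}
Here $1\leq i\leq n$, and $\lambda$ runs over a $p$-basis of $\cO/p$; there are no columns of the last kind for $\Z$. The \emph{mixed Jacobian ideal} $\cJ_p\subset R$ is the preimage of the ideal of $R/pR$ generated by the $c\times c$ minors of this matrix. We write $J\subset R$ for the ideal of $c\times c$ minors of $(\partial f_j/\partial x_i)$. Finally, we put
$$\fb=\prod_{i>c}\ann_R\Ext^i_Q(R,Q).$$
This ideal defines the non-Cohen--Macaulay locus, so $\fb=R$ for a Cohen--Macaulay ring.

The main result is the following.

\begin{theo}\label{th:main}
Let $M$ be a finitely generated $R$-module and $N$ any $R$-module. Then
$$\fb\,\cJ_p\cdot\Ext^i_R(M,N)\subset p\cdot\Ext^i_R(M,N),\qquad i>d.$$
In particular, if $R$ is Cohen--Macaulay and $pN=0$, then $\cJ_p$ annihilates $\Ext^i_R(M,N)$ for $i>d$.
\end{theo}

Combined with the ordinary Jacobian ideal, this gives the formula that we are after.

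\begin{theo}\label{th:explicit}
Put
$$\fA=\fb\cdot\sum_{p}\ \sum_{a\geq0}\ (J:p^a)\,(\fb\,\cJ_p)^a,$$
where $p$ runs over the primes which are not invertible in $Q$. Then

1) $\fA\cdot\Ext^i_R(M,N)=0$ for all finitely generated $M$, all $N$ and all $i>d$;

2) the closed set defined by $\fA$ is exactly the singular locus of $R$.
\end{theo}

The $\Z$-torsion of $R/J$ has bounded exponent, so only finitely many terms of the sum matter.

The next statement is an arithmetic counterpart, for Cohen--Macaulay extensions, of the theorem of Lipman and Sathaye \cite{LS} that the Jacobian ideal lies in the conductor.

\begin{cor}\label{cor:stable}
Suppose that $R$ is Cohen--Macaulay.

1) For a maximal Cohen--Macaulay module $M$ and $a\in\cJ_p$ there is an endomorphism $\psi$ of $M$ such that $a-p\psi$ factors through a projective module.

2) Let $R'$ be a finite extension of $R$ inside its total ring of fractions which is maximal Cohen--Macaulay over $R$, and let $\fc=(R:R')$ be the conductor. Then $\cJ_p\subset\fc+pR'$.
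\end{cor}

All these results come from a substitute for \eqref{eq:leibniz}.

\begin{theo}\label{th:mf}
Let $P$ be a commutative ring in which $p$ is a nonzerodivisor, and such that $P/pP$ is noetherian and regular. Let $\delta$ be a $p$-derivation on $P$. For any matrix factorization $E$ of an element $W\in P$, multiplication by $\delta(W)$ is null-homotopic on $E/pE$.
\end{theo}

Two features distinguish Theorem \ref{th:main} from \eqref{eq:wang}: the conclusion holds modulo $p$, and the matrix \eqref{eq:mixed} involves $p$-th powers. Both are necessary. To see the second one, consider $f=uv+ph$ with $h\in\Z[x_1,\dots,x_n]$. Treating $p$ as a variable, one would expect $h$ to annihilate. On the other hand, $\delta(f)=h^p$.

\begin{theo}\label{th:sharp}
1) Let $p$ be odd and $a\geq2$. There is a one-dimensional hypersurface $R=\Z_p[x]/(f)$ with an isolated singularity, and a module $M$, such that $\Ext^2_R(M,M)$ has exponent $p^a$ and $(f(x^p)-f(x)^p)/p$ acts on it as $p$ times a unit.

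2) For every prime $p$ there are a polynomial $h$ with integer coefficients, and a maximal Cohen--Macaulay module $M$ over $R=\Z[u,v,x_1,\dots,x_n]/(uv+ph)$, such that
$$h^{p-1}\cdot\Ext^{2i}_R(M,M)\not\subset p\cdot\Ext^{2i}_R(M,M)\quad\text{for all }i\geq1.$$
\end{theo}

Let us describe the proof of Theorem \ref{th:mf}. Applying a Frobenius lift to $D^2=W$ shows that, on the Frobenius pullback of $E/pE$, the element $\delta(W)$ is homotopic to the value at $(D,D)$ of the Witt cocycle of matrices. The $p$-th power of this cocycle is a coboundary by a theorem of Friedlander and Suslin \cite{FS}. So $\delta(W)^p$ is null-homotopic on the Frobenius pullback, and we conclude by flat descent. The technique of bounding the $p$-th power of the Witt cocycle by a cochain which vanishes on scalars, and then inserting the curvature, is that of Efimov \cite[Section 10.2]{Ef}. He used it to compute Mac Lane cohomology of the second kind of the Witt vectors of a finite field.

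The plan of the paper is as follows.

Section \ref{sec:prelim} collects what we need about $p$-derivations and matrix factorizations.

In Section \ref{sec:witt} we bound the $p$-th power of the Witt cocycle (Proposition \ref{prop:gamma}) and prove Theorem \ref{th:mf}.

Section \ref{sec:ci} treats complete intersections. We find a relation of degree $p$ between the Eisenbud operators (Proposition \ref{prop:relation}), and pass from relations to minors (Proposition \ref{prop:ci}).

In Section \ref{sec:general} we descend from a complete intersection to its quotients, and prove Theorems \ref{th:main} and \ref{th:explicit} and Corollary \ref{cor:stable}.

Section \ref{sec:sharp} contains the examples for Theorem \ref{th:sharp}.

\section{Preliminaries on $p$-derivations and matrix factorizations}\label{sec:prelim}

\subsection{$p$-derivations}

Let $P$ be a commutative ring in which $p$ is a nonzerodivisor. We put $\bar P=P/pP$, and identify $\bar P$ with $pP/p^2P$ by multiplication by $p$.

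\begin{defi}
A \emph{$p$-derivation} on $P$ is a map $\delta:P\to\bar P$ such that $\phi(a)=a^p+p\delta(a)$ defines a ring endomorphism of $P/p^2P$.
\end{defi}

In \cite{HJ} this is called a $p$-derivation modulo $p^2$. In $\bar P$ we have
\begin{equation}\label{eq:rules}
\delta(ab)=a^p\delta(b)+b^p\delta(a),\qquad \delta(a+b)=\delta(a)+\delta(b)+\frac{a^p+b^p-(a+b)^p}{p}.
\end{equation}
A $p$-derivation extends to the localization at any prime containing $p$. It also extends to a polynomial ring $P[\chi]$ by the rule $\phi(\chi)=\chi^p$. The rings $Q$ of the Introduction admit $p$-derivations by \cite[Section 2.3]{HJ}.

The following criterion is needed only for part 2) of Theorem \ref{th:explicit}.

\begin{theo}\label{th:HJ}
(\cite[Theorem A]{HJ} and the remark following it.) Let $\fq$ be a prime of $R$.

1) If $p\in\fq$, then $R_\fq$ is regular if and only if $\cJ_p\not\subset\fq$.

2) If $\fq\cap\Z=0$, then $R_\fq$ is regular if and only if $J\not\subset\fq$.
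\end{theo}

The next lemma reduces the study of a minor to the case of a regular sequence.

\begin{lemma}\label{lem:perturb}
Let $Q'$ be the localization of $Q$ at a prime containing $I$, and let $f_1,\dots,f_c\in IQ'$. There are $g_j\in I^2Q'$ such that the elements $f_j'=f_j+g_j$ form a regular sequence. The ordinary Jacobian matrices of $(f_j)$ and $(f'_j)$ agree modulo $I$. If $p$ is not a unit in $Q'$, then so do the mixed ones.
\end{lemma}

\begin{proof}
Suppose that $f_1',\dots,f'_{j-1}$ have been chosen, where $j\leq c$. The minimal primes of the ideal that they generate have height $j-1<c$, so none of them contains $I^2Q'$. By prime avoidance for cosets, some element $f_j'$ of $f_j+I^2Q'$ lies in none of them. As $Q'$ is Cohen--Macaulay, $f'_1,\dots,f'_j$ is a regular sequence. Any derivation takes $I^2$ to $I$. By \eqref{eq:rules}, we have $\delta(f_j+g_j)\equiv\delta(f_j)$ modulo $I$.
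\end{proof}

\subsection{Matrix factorizations}

A \emph{matrix factorization} of $W\in P$ is a finitely generated free $\Z/2$-graded $P$-module $E$ with an odd endomorphism $D$ such that $D^2=W\cdot\id$. The supercommutator $[D,-]$ is a differential on $\End_P(E)$. An element $a\in P$ is \emph{null-homotopic} on $E$ if $a\cdot\id$ is a coboundary. Such elements form an ideal. By \eqref{eq:leibniz}, this ideal contains $\partial W$ for every derivation $\partial$ of $P$.

\begin{lemma}\label{lem:lift}
Suppose that $p$ is a nonzerodivisor in $P$, and that the image of $a\in P$ is null-homotopic on $E/pE$. Then $a\cdot\id=[D,s]+pv$, where $s$ is odd and $v$ is a closed even endomorphism of $E$. If $P$ and $E$ are $\Z$-graded compatibly with the parity, $D$ has degree $1$ and $a$ is homogeneous, then $s$ and $v$ can be chosen homogeneous.
\end{lemma}

\begin{proof}
Lift a null-homotopy to an odd $s$, and define $v$ by the stated equation. Applying $[D,-]$ gives $p[D,v]=0$, so $v$ is closed. In the graded case, take homogeneous components.
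\end{proof}

\section{The Witt cocycle and the proof of Theorem \ref{th:mf}}\label{sec:witt}

For a matrix $X$ we denote by $X^{(p)}$ the matrix obtained by raising each entry to the $p$-th power. For generic $r\times r$ matrices $X$ and $Y$, the \emph{Witt cocycle}
\begin{equation}\label{eq:alpha}
\alpha(X,Y)=\frac{X^{(p)}Y^{(p)}-(XY)^{(p)}}{p}
\end{equation}
is a matrix of polynomials with integer coefficients. It is homogeneous of degree $p$ in each of $X$ and $Y$, and it vanishes if $X$ or $Y$ is the identity. Expanding $X^{(p)}Y^{(p)}Z^{(p)}$ in two ways gives
\begin{equation}\label{eq:cocycle}
X^{(p)}\alpha(Y,Z)-\alpha(XY,Z)+\alpha(X,YZ)-\alpha(X,Y)Z^{(p)}=0.
\end{equation}

Let $\Sigma=(M_r(\F_p)^{\otimes p})^{\mathfrak S_p}$ be the Schur algebra $S(r,p)$. Its dual is the space of homogeneous polynomials of degree $p$ in the entries of an $r\times r$ matrix. For a commutative $\F_p$-algebra $B$ and $X\in M_r(B)$ we have an element $X^{\otimes p}\in\Sigma\otimes B$, and pairing with it is evaluation at $X$. Moreover, $(XY)^{\otimes p}=X^{\otimes p}Y^{\otimes p}$. In characteristic $p$ the map $X\mapsto X^{(p)}$ is multiplicative, so it defines a $\Sigma$-module $U$. This is the Frobenius twist of the standard representation $\F_p^r$.

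\begin{theo}\label{th:FS}
(\cite[Theorems 3.2 and 4.5]{FS}.) Let $r\geq p$. Then $\Ext^k_\Sigma(U,U)$ is one-dimensional for $k=0,2,\dots,2p-2$, and is zero for all other $k$.
\end{theo}

\begin{prop}\label{prop:gamma}
Let $r\geq p$. There is an $r\times r$ matrix $\gamma(X_1,\dots,X_{2p-1})$ of polynomials over $\F_p$ in the entries of the $X_i$ with the following properties.

1) It vanishes whenever one of the $X_i$ is a scalar matrix, over any commutative $\F_p$-algebra.

2) Modulo $p$ we have
\begin{multline*}
\alpha(X_1,X_2)\alpha(X_3,X_4)\cdots\alpha(X_{2p-1},X_{2p})=X_1^{(p)}\gamma(X_2,\dots,X_{2p})\\
+\sum_{i=1}^{2p-1}(-1)^i\gamma(X_1,\dots,X_iX_{i+1},\dots,X_{2p})+\gamma(X_1,\dots,X_{2p-1})X_{2p}^{(p)}.
\end{multline*}
\end{prop}

\begin{proof}
The groups $\Ext^k_\Sigma(U,U)$ are computed by the normalized Hochschild cochain complex of $\Sigma$ with coefficients in $\End_{\F_p}(U)$. By the description of $\Sigma$ above, a $k$-cochain is a matrix of polynomials in $X_1,\dots,X_k$ which is homogeneous of degree $p$ in each $X_i$. It is normalized if it vanishes whenever some $X_i$ is the identity. By homogeneity, a normalized cochain vanishes whenever some $X_i$ is scalar.

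By \eqref{eq:cocycle}, the reduction of $\alpha$ is a normalized $2$-cocycle. The left hand side of 2) is its $p$-th cup power. This is a normalized cocycle of degree $2p$, so by Theorem \ref{th:FS} it is the coboundary of a normalized cochain $\gamma$. The right hand side of 2) is that coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mf}]
Choose a homogeneous basis of $E$, so that $D$ becomes an $r\times r$ matrix. After adding copies of the contractible factorization $W=1\cdot W$ we may assume that $r\geq p$. The Frobenius pullback $\Fr^*(E/pE)$ is the matrix factorization of $W^p$ over $\bar P$ given by the matrix $D^{(p)}$.

We first compare $\delta(W)$ with $\alpha(D,D)$. Apply $\phi$ to the entries of the equation $D^2=W$. Over $P/p^2P$ this gives
$$\big(D^{(p)}+p\,\delta(D)\big)^2=W^p+p\,\delta(W),$$
where $\delta(D)$ is formed entrywise and is an odd matrix. By \eqref{eq:alpha} we have $(D^{(p)})^2=W^p+p\,\alpha(D,D)$. Subtracting and dividing by $p$, we obtain over $\bar P$ the identity
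\begin{equation}\label{eq:first}
\delta(W)\cdot\id=\alpha(D,D)+[D^{(p)},\delta(D)].
\end{equation}
Thus $\alpha(D,D)$ is a closed even endomorphism of $\Fr^*(E/pE)$, homotopic to $\delta(W)$.

Now put $X_1=\dots=X_{2p}=D$ in Proposition \ref{prop:gamma}. Each product $X_iX_{i+1}$ is the scalar matrix $W$, so the sum in the middle vanishes. We are left with
$$\alpha(D,D)^p=D^{(p)}\,\gamma(D,\dots,D)+\gamma(D,\dots,D)\,D^{(p)}.$$
Since the left hand side is even, we may replace $\gamma(D,\dots,D)$ by its odd part. So $\alpha(D,D)^p$ is null-homotopic. By \eqref{eq:first}, the element $\delta(W)^p$ is null-homotopic on $\Fr^*(E/pE)$.

As $\bar P$ is regular, its Frobenius endomorphism is faithfully flat \cite{Ku}. Put $H=H^0(\End(E/pE))$. By flatness, $H^0(\End(\Fr^*(E/pE)))=\Fr^*H$, and by faithful flatness the natural map $H\to\Fr^*H$ is injective. This map sends the class of $\delta(W)\cdot\id$ to the class of $\delta(W)^p\cdot\id$, which is zero. Hence $\delta(W)$ is null-homotopic on $E/pE$.
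\end{proof}

\section{Complete intersections}\label{sec:ci}

In this section $Q$ denotes a localization at a prime of one of the rings of the Introduction. Statements which involve $\delta$ are made under the assumption that $p$ is not a unit in $Q$. We fix a regular sequence $f_1,\dots,f_c$ in the maximal ideal, and put $S=Q/(f_1,\dots,f_c)$. Let $M$ be a finitely generated $S$-module, $N$ any $S$-module, and $\ell=\pd_QM$.

\subsection{Relations between the Eisenbud operators}

Let $B=Q[\chi_1,\dots,\chi_c]$, where each $\chi_j$ has cohomological degree $2$, and put
$$W=f_1\chi_1+\dots+f_c\chi_c.$$
Let $F$ be a minimal $Q$-free resolution of $M$, with $F_i$ placed in degree $-i$. By \cite[Theorem 7.1]{Ei}, it carries a system of higher homotopies. In other words, $E=F\otimes_QB$ has a $B$-linear endomorphism $D$ of degree $1$ with $D^2=W$, which reduces to the differential of $F$ modulo $(\chi_1,\dots,\chi_c)$. By \cite[Theorem 7.2]{Ei}, this gives an $S$-free resolution of $M$. Applying $\Hom_S(-,N)$ to that resolution yields the DG $B$-module
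\begin{equation}\label{eq:C}
C=\Hom_B(E,N\otimes_QB)=\Hom_Q(F,N)[\chi_1,\dots,\chi_c],\qquad H^i(C)=\Ext^i_S(M,N).
\end{equation}
Its differential is composition with $D$, up to sign. The $\chi_j$ act on its cohomology as the Eisenbud operators; see also \cite{AB}. Homogeneous endomorphisms of $E$, and homotopies between them, act $B$-linearly on $C$ by composition.

\begin{prop}\label{prop:relation}
The following elements are null-homotopic on $E/pE$:
$$\sum_j\delta(f_j)\chi_j^p,\qquad\text{and}\qquad\sum_j(\partial f_j)^p\chi_j^p\quad\text{for any derivation $\partial$ of $Q/pQ$.}$$
In particular, any lift of $\sum_j\delta(f_j)\chi_j^p$ maps $\Ext^i_S(M,N)$ into $p\cdot\Ext_S^{i+2p}(M,N)$.
\end{prop}

\begin{proof}
Extend $\partial$ by $\partial\chi_j=0$. Then $\partial W=\sum_j\partial f_j\,\chi_j$ is null-homotopic, and hence so is its $p$-th power.

Extend $\delta$ to $B$ by $\phi(\chi_j)=\chi_j^p$. By \eqref{eq:rules},
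$$\delta(W)\equiv\sum_j\delta(f_j)\chi_j^p\mod(f_1,\dots,f_c).$$
The element $\delta(W)$ is null-homotopic on $E/pE$ by Theorem \ref{th:mf}, and each $f_j=\partial W/\partial\chi_j$ is null-homotopic by \eqref{eq:leibniz}. This gives the first relation. The last assertion follows from Lemma \ref{lem:lift}.
\end{proof}

\subsection{From relations to minors}

Cramer's rule applied to these relations gives annihilation only in a range of degrees which depends on $N$. For a uniform range we compare two Koszul complexes, as in the determinant lemma of Wiebe \cite{Wi}.

\begin{lemma}\label{lem:koszul}
Let $C'$ be a DG $B$-module, and let $y_1,\dots,y_c\in B$ be elements of degree $2s$ which form a regular sequence on $C'$. Let $(a_{kj})$ be a $c\times c$ matrix over $Q$ such that each $u_k=\sum_ja_{kj}y_j$ is $B$-linearly null-homotopic on $C'$. If
$$H^{i+c(2s-1)}\big(C'/(y_1,\dots,y_c)C'\big)=0,$$
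then $\det(a_{kj})$ annihilates $H^i(C')$.
\end{lemma}

\begin{proof}
Let $K(u)=B\otimes\Lambda(\xi_1,\dots,\xi_c)$ and $K(y)=B\otimes\Lambda(\eta_1,\dots,\eta_c)$ be the Koszul DG algebras. Their generators have degree $2s-1$, with $d\xi_k=u_k$ and $d\eta_j=y_j$. The assignment $\xi_k\mapsto\sum_ja_{kj}\eta_j$ defines a morphism $K(u)\to K(y)$, which is multiplication by $\det(a_{kj})$ on the top exterior power. Put $i'=i+c(2s-1)$. Projection onto the top exterior power gives a commutative square
$$\begin{array}{ccc}
H^{i'}(K(u)\otimes_BC')&\longrightarrow&H^{i'}(K(y)\otimes_BC')\\
\downarrow&&\downarrow\\
H^i(C')&\xrightarrow{\ \det(a_{kj})\ }&H^i(C').
\end{array}$$
The upper right corner equals $H^{i'}(C'/(y_1,\dots,y_c)C')$, which is zero. So it is enough to see that the left vertical map is onto.

The element $u_k$ is null-homotopic on $K(u_1,\dots,u_{k-1})\otimes_BC'$. Therefore the projection
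$$K(u_1,\dots,u_k)\otimes_BC'\to K(u_1,\dots,u_{k-1})\otimes_BC'[1-2s]$$
is surjective on cohomology. The left vertical map is the composite of these projections.
\end{proof}

\begin{prop}\label{prop:ci}
Consider one of the following two cases:

1) $t=0$, and $\Delta$ is a $c\times c$ minor of the ordinary Jacobian matrix of $f_1,\dots,f_c$;

2) $t=p$, and $\Delta\in Q$ lifts a $c\times c$ minor of the mixed Jacobian matrix of $f_1,\dots,f_c$.

\noindent Then
$$\Delta\cdot\Ext^i_S(M,N)\subset t\cdot\Ext^i_S(M,N)\quad\text{for }i>\ell-c.$$
\end{prop}

\begin{proof}
1) This case is classical. The elements $\sum_j(\partial f_j/\partial x_k)\chi_j$ are null-homotopic on $E$, and hence on $C$. The complex $C/(\chi_1,\dots,\chi_c)C$ vanishes in degrees above $\ell$. So Lemma \ref{lem:koszul} applies with $C'=C$, $y_j=\chi_j$ and $s=1$.

2) Lift the entries of the minor to elements $a_{kj}\in Q$, where $k$ numbers the chosen columns of \eqref{eq:mixed}. We may assume that $\Delta=\det(a_{kj})$. Put $u_k=\sum_ja_{kj}\chi_j^p$. By Proposition \ref{prop:relation} and Lemma \ref{lem:lift}, the action of $u_k$ on $C$ is homotopic to $pv_k$, where $v_k$ is a closed $B$-linear endomorphism.

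Let $K(p)$ be the complex $Q\xrightarrow{p}Q$ in degrees $-1$ and $0$, and put $C'=C\otimes_QK(p)$. Since $p$ is null-homotopic on $K(p)$, each $u_k$ is null-homotopic on $C'$. By \eqref{eq:C}, the elements $y_j=\chi_j^p$ form a regular sequence on $C'$, and the quotient vanishes in degrees above $\ell+2c(p-1)$. For $i>\ell-c$ we have
$$i+c(2p-1)>\ell+2c(p-1).$$
So $\Delta$ annihilates $H^i(C')$ by Lemma \ref{lem:koszul}. Finally, $H^i(C)/pH^i(C)$ embeds in $H^i(C')$.
\end{proof}

\section{General rings}\label{sec:general}

\subsection{Descent to a quotient}

We keep the notation of Section \ref{sec:ci}. Let $R=Q/I$, where $I$ has height $c$ and contains $f_1,\dots,f_c$. Then $R$ is a quotient of $S$, and
$$\Ext^i_S(R,S)\cong\Ext_Q^{i+c}(R,Q).$$
As before, $\fb$ is the product of the annihilators of these modules for $i\geq1$. The use of such annihilators to compensate for the failure of the Cohen--Macaulay property is a standard device; compare \cite{Wa}.

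\begin{lemma}\label{lem:descent}
Let $M$ be a finitely generated $R$-module, let $a,t\in S$, and let $e\geq0$. Suppose that $a\cdot\Ext^{e+1}_S(M,N')\subset t\cdot\Ext_S^{e+1}(M,N')$ for all $S$-modules $N'$. Then for all $R$-modules $N$ we have
$$a\fb\cdot\Ext^i_R(M,N)\subset t\cdot\Ext^i_R(M,N),\qquad i>e.$$
\end{lemma}

\begin{proof}
Let $K$ be the complex $S\xrightarrow{t}S$ in degrees $-1$ and $0$. All tensor products are over $S$. For a complex $X$ over $S$ or $R$ we have an exact triangle
$$X\xrightarrow{t}X\xrightarrow{\can}X\otimes K.$$
So a morphism to $X$ in the derived category is divisible by $t$ if and only if its composite with $\can$ is zero. Fix $b\in\fb$.

\emph{Step 1: a factorization over $S$.} Let $L$ be the part in homological degrees $0,\dots,e$ of a resolution of $M$ by finite free $S$-modules. There is an exact triangle
$$L\xrightarrow{\pi}M\xrightarrow{\xi}\Omega[e+1],$$
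where $\Omega$ is a module. By assumption, $a\xi$ is divisible by $t$. Hence $(\xi\otimes K)\circ a\can=0$, and there is a morphism $g:M\to L\otimes K$ in $D(S)$ with
$$(\pi\otimes K)\circ g=a\can.$$

\emph{Step 2: making it $R$-linear.} Put $\mathbf w=\RHom_S(R,S)\in D(R)$, with counit $\epsilon:\mathbf w\to S$ in $D(S)$. Let $\iota:\omega\to\mathbf w$ be the inclusion of $\omega=H^0(\mathbf w)=(0:_SI)$. The cone of $\iota$ is bounded, with cohomology modules $\Ext_S^i(R,S)$, $i\geq1$. By induction on their number, $b$ acts by zero on this cone in $D(R)$. Hence $b\cdot\id_{\mathbf w}=\iota\theta$ for some $\theta:\mathbf w\to\omega$ in $D(R)$.

Let $\pr:S\to R$ be the projection. Its restriction $\pr\circ\epsilon\iota:\omega\to R$ is $R$-linear. Composing it with $\theta$ we obtain $\kappa:\mathbf w\to R$ in $D(R)$, whose image in $D(S)$ is $b\pr\circ\epsilon$.

Since $L\otimes K$ is a bounded complex of finite free modules, $\RHom_S(R,L\otimes K)=\mathbf w\otimes L\otimes K$. By adjunction, $g$ gives a morphism $M\to\mathbf w\otimes L\otimes K$ in $D(R)$. Composing it with $\kappa$ we get
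$$g':M\to R\otimes L\otimes K\quad\text{in }D(R),$$
whose image in $D(S)$ is $b\,(\pr\otimes L\otimes K)\circ g$. Let $\pi':R\otimes L\to M$ be the $R$-linear extension of $\pi$. Then
\begin{equation}\label{eq:factor}
(\pi'\otimes K)\circ g'=ab\can
\end{equation}
holds after restriction to $S$.

We claim that \eqref{eq:factor} holds in $D(R)$. Let $h:M\to M\otimes K$ be the difference of the two sides. The complex $M\otimes K$ has only two cohomology modules, $H^{-1}$ and $H^0$. The module map $M\to H^0$ induced by $h$ is zero, so $h$ comes from a class in $\Ext^1_R(M,H^{-1})$. The map $\Ext^1_S(M,H^{-1})\to\Hom_{D(S)}(M,M\otimes K)$ is injective, because $\Hom_{D(S)}(M,H^0[-1])=0$. So the corresponding extension of $R$-modules splits over $S$. As $S\to R$ is surjective, it splits over $R$, and $h=0$.

\emph{Step 3: conclusion.} Let $\zeta:M\to N[i]$ be a morphism in $D(R)$ with $i>e$. The complex $R\otimes L$ consists of free $R$-modules in homological degrees $0,\dots,e$, so $\zeta\pi'=0$. By \eqref{eq:factor},
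$$\can\circ\, ab\zeta=(\zeta\otimes K)\circ ab\can=(\zeta\pi'\otimes K)\circ g'=0.$$
Thus $ab\zeta$ is divisible by $t$.
\end{proof}

\subsection{Proofs of the main results}

We return to the setting of the Introduction. Theorem \ref{th:main} is part 2) of the following statement.

\begin{theo}\label{th:both}
For finitely generated $M$, arbitrary $N$ and $i>d$ we have

1) $\fb J\cdot\Ext^i_R(M,N)=0$;

2) $\fb\,\cJ_p\cdot\Ext^i_R(M,N)\subset p\cdot\Ext^i_R(M,N)$.
\end{theo}

\begin{proof}
Since $M$ is finitely generated, its Ext groups commute with localization. So we may localize $Q$ at a prime containing $I$, and in case 2) we may assume that this prime contains $p$. The ideal $I$ still has height $c$. Hence the dimension $e$ of the local ring $R$ satisfies $e=\dim Q-c$ and $e\leq d$.

Put $t=0$ in case 1) and $t=p$ in case 2). It suffices to treat one minor $\Delta$. By Lemma \ref{lem:perturb}, we may assume that the $c$ equations which occur in $\Delta$ form a regular sequence. Let $S$ be the complete intersection that they define. We have $\pd_QM-c\leq e$, so Proposition \ref{prop:ci} gives
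$$\Delta\cdot\Ext^{e+1}_S(M,N')\subset t\cdot\Ext_S^{e+1}(M,N')$$
for all $S$-modules $N'$. Now apply Lemma \ref{lem:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
1) Put $X=\Ext^i_R(M,N)$. Applying part 2) of Theorem \ref{th:both} $a$ times, we get $(\fb\cJ_p)^aX\subset p^aX$. By part 1),
$$\fb\,(J:p^a)\,(\fb\cJ_p)^aX\subset\fb JX=0.$$

2) Let $\fq$ be a prime of $R$. If $\fA\not\subset\fq$, then $\Ext_R^{d+1}(R/\fq,R/\fq)_\fq=0$ by 1), so $R_\fq$ is regular.

Conversely, suppose that $R_\fq$ is regular. It is then Cohen--Macaulay, so $\fb\not\subset\fq$. If $\fq\cap\Z=0$, then $J\not\subset\fq$ by Theorem \ref{th:HJ}, and the term with $a=0$ is not contained in $\fq$. Suppose instead that $p\in\fq$. Then $\cJ_p\not\subset\fq$ by Theorem \ref{th:HJ}. All primes of $R_\fq[1/p]$ are regular points of residue characteristic zero, so $J$ generates the unit ideal of that ring. Hence $(J:p^a)\not\subset\fq$ for some $a$, and the corresponding term is not contained in $\fq$.
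\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
1) The assertion says that the class of $a$ in the stable endomorphism ring of $M$ is divisible by $p$. This can be checked locally. As in the proof of Theorem \ref{th:both}, we may assume that $a=\Delta$ is a minor associated with a complete intersection $S$, and that $M\neq0$. Then $\pd_QM=c$.

Choose an exact sequence $0\to\Omega\to S^k\to M\to0$, with class $\xi\in\Ext^1_S(M,\Omega)$. By Proposition \ref{prop:ci}, we have $\Delta\xi=p\eta$ for some $\eta$. Since $\Ext^1_S(M,S)=\Ext_Q^{c+1}(M,Q)=0$, we can write $\eta=\xi\psi$ with $\psi\in\End(M)$. Then $\xi\circ(\Delta-p\psi)=0$, so $\Delta-p\psi$ factors through $S^k\to M$. The latter map factors through $R^k$.

2) Every $R$-linear map $R'\to R$ is multiplication by an element of $\fc$, and $\fc$ is an ideal of $R'$. So an endomorphism of $R'$ which factors through a projective $R$-module has image in $\fc$. Apply 1) to $M=R'$ and evaluate at $1$.
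\end{proof}

\begin{example}
Let $R=\Z[x]/(f)$ be an order in a number field with ring of integers $R'$, where $f$ is monic. Corollary \ref{cor:stable} gives $\delta(f)\in\fc+pR'$, whether or not $R$ is maximal at $p$. For $f=x^p-w$ the image of $\delta(f)$ in $R/pR$ is $(w^p-w)/p$. We recover the classical fact that this order is maximal at $p$ unless $w^p\equiv w \bmod p^2$.
\end{example}

\section{Optimality}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
1) Put $g=x^2-p$ and $f=(g-p^a)(g+p^a)$. The ring $R=\Z_p[x]/(f)$ is a union of two discrete valuation rings which meet at the closed point. Let $M=R/(g-p^a)$. Its resolution is periodic, given by the two factors of $f$. Since $p$ is odd, it follows that
$$\Ext^2_R(M,M)=\Z_p[x]/(g,p^a)=\Z_p[\sqrt p]/p^a.$$
The value of $(f(x^p)-f(x)^p)/p$ at $x=\sqrt p$ is
$$\frac{(p^p-p)^2-p^{2a}+p^{2ap}}{p},$$
and this is $p$ times a unit.

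2) We rename the variables. Put $k=p(p-1)$ and $r=k+p-1=p^2-1$. In the ring $P=\Z[u,v,x_1,\dots,x_r,y_1,\dots,y_r]$ put
$$z_i=x_iy_i,\qquad q=z_1+\dots+z_r,\qquad h=\frac{z_1^p+\dots+z_r^p-q^p}{p}.$$
Then
$$f=uv+ph=u\cdot v+\sum_{i=1}^rx_i^p\cdot y_i^p+q\cdot(-q^{p-1}).$$
Let $(E,D)$ be the tensor product of the $r+2$ rank one matrix factorizations displayed on the right. Let $M$ be the corresponding maximal Cohen--Macaulay module over $R=P/(f)$. For $i\geq1$ we have $\Ext^{2i}_R(M,M)\cong H^0(\End(E))$; see \cite{Ei} and \cite{Bu}.

All entries of $D$ lie in the ideal generated by $u$, $v$, $q$ and the $x_i^p$, $y_i^p$. If the class of $h^{p-1}\cdot\id$ were divisible by $p$, then a diagonal entry of the equation $h^{p-1}\cdot\id=[D,s]+p\psi$ would show that
$$h^{p-1}\in\mathfrak e:=(p,\ u,\ v,\ q,\ x_1^p,\dots,x_r^p,\ y_1^p,\dots,y_r^p).$$
We show that this is not the case.

For $T\subset\{1,\dots,r\}$ write $z^T=\prod_{i\in T}z_i$. Let $\mu:P\to\F_p$ be the sum of the coefficients of all monomials $z^T$ with $|T|=k$. It vanishes on the multiples of $p$, $u$, $v$, $x_i^2$ and $y_i^2$. For a monomial $z$, the value $\mu(qz)$ can be nonzero only if $z=z^{T}$ with $|T|=k-1$. In that case it equals $r-(k-1)=p$, which is zero. So $\mu(\mathfrak e)=0$.

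Let $e_j$ be the $j$-th elementary symmetric polynomial in the $z_i$. In the torsion-free ring $\Z[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$ we have
$$h=-(p-1)!\,e_p,\qquad e_p^{p-1}=\frac{k!}{(p!)^{p-1}}\,e_k.$$
By Lucas's theorem, the last coefficient is congruent to $(p-1)!$ modulo $p$, and
$$\mu(e_k)=\binom{p^2-1}{p(p-1)}\equiv1 \bmod p.$$
Therefore $\mu(h^{p-1})\neq0$, and $h^{p-1}\notin\mathfrak e$.
\end{proof}

\end{document}
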